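\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of diffusion in a Markov random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kang and Schenker that a tight
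binding wave packet in a Markov random potential spreads diffusively in the
mean. The proof rests on one energy estimate and a three term approximate
eigenvector. It uses no spectral theory or complex analysis, and the Markov
generator need not be sectorial.
\end{abstract}

\maketitle

\section{Introduction}

A free quantum particle on a lattice keeps its velocity forever. In a potential
that fluctuates randomly in space and time, it should forget that velocity
after a finite time. Its displacement is then a sum of many weakly dependent
steps, and one expects a central limit theorem, with a variance given by the
time integral of the velocity correlation.

Kang and Schenker \cite{KS} confirmed this for the equation
\begin{equation}\label{eq:MSE}
\im\partial_t\psi_t(x)\ =\ T\psi_t(x)+\lambda v_x(\omega(t))\psi_t(x),
\qquad \psi_0\in\ell^2(\Z^d),
\end{equation}
in which $T$ is a translation invariant hopping operator and $\omega(t)$ is a
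stationary Markov process with a spectral gap. They showed that
\[
\sum_x \e^{-\im k\cdot x/\sqrt\tau}\,\E\bigl(|\psi_{\tau t}(x)|^2\bigr)
\ \xrightarrow{\tau\to\infty}\ \norm{\psi_0}^2\,\e^{-t\,k\cdot Dk}
\]
with a positive definite matrix $D$, that $D$ is of order $\lambda^{-2}$ at
weak coupling, and that the mean square position grows linearly in time. The
purpose of this note is to give a simpler proof of all three statements.

The earlier work on this problem runs as follows. White noise potentials were
treated by Ovchinnikov and Erikhman \cite{OE}. For Markov potentials, Pillet
\cite{Pillet} expressed the averaged dynamics through a contraction semigroup,
and Tcheremchantsev \cite{Tch1,Tch2} used it to bound position moments up to
logarithms. The proof in \cite{KS} locates the spectrum of the generator by a
Schur complement, converts the spectral gap into decay by the theory of analytic
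semigroups, and follows the leading eigenvalue by perturbation theory for Riesz
projections. That scheme was extended to all moments in \cite{MS} and to
periodic backgrounds in \cite{STZ}. Schenker \cite{Sch} allowed a static random
background by taking limits of resolvents, and he required only a first moment
of the hopping. These four papers all assume that the Markov generator is
sectorial.

Here we work in the Heisenberg picture and stay in the time domain. Decay of the
semigroup comes from differentiating one inner product (Lemma~\ref{lem:decay}).
Perturbation theory is replaced by one algebraic identity
(Lemma~\ref{lem:corr}). The weak coupling expansion follows by applying
Lemma~\ref{lem:decay} to a rescaled generator.

The techniques are borrowed. From \cite{Pillet,KS} we take the semigroup, the
Hilbert space, its splitting into non-random and mean zero parts, and the form
of the expression for $D$. We view that space as a space of covariant operators
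with the trace per unit volume, as in \cite{BES}. The inner product in
Lemma~\ref{lem:decay} is a version of the cross term used in hypocoercivity by
H\'erau \cite{Herau} and by Dolbeault, Mouhot and Schmeiser \cite{DMS}.
Lemma~\ref{lem:corr} is an instance of the perturbed test function method of
Kurtz \cite{Kurtz} and Papanicolaou \cite{Pap}. No theorem from these papers is
used below; apart from textbook facts, the proof is self-contained.

A model to keep in mind is the flip process of \cite{KS}, in which
$v_x(\omega)=\omega_x\in\{-1,1\}$ and the signs flip independently at rate one.
It satisfies the assumptions below with $\kappa=2$ and $\chi=1/\sqrt2$.

\section{Statement of the main result}

\subsection{Assumptions}
Inner products are linear in the second argument, and $L^2_0(\Omega)$ denotes
the mean zero functions in $L^2(\Omega,\mu)$.

\begin{enumerate}
\item (\emph{Markov process}): $\omega(t)$ is a time homogeneous Markov process
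with right continuous paths in a space $\Omega$ and an invariant probability
measure $\mu$. We write $\E_\alpha$ for expectation given $\omega(0)=\alpha$,
and $\E=\int\E_\alpha\,\di\mu(\alpha)$. As in \cite{KS}, it is understood that
the process is jointly measurable and that
$S_tf(\alpha)=\E_\alpha f(\omega(t))$ is a strongly continuous contraction
semigroup on $L^2(\Omega)$. Its adjoint is written $S_t^\dagger=\e^{-tB}$.

\item (\emph{Gap}): There is $\kappa>0$ such that
$\Re\ip{f,Bf}\ge\kappa\norm f^2$ for $f\in\cu D(B)\cap L_0^2(\Omega)$.

\item (\emph{Hopping}): $T\psi(x)=\sum_yh(x-y)\psi(y)$, where
$h(-x)=\overline{h(x)}$, the support of $h$ spans $\R^d$, and
$\sum_x|x|\,|h(x)|<\infty$.

\item (\emph{Translation invariance}): $\Z^d$ acts on $\Omega$ by
$\mu$-preserving maps $\sigma_x$, and $\sigma_x$ carries the process started at
$\alpha$ to the process started at $\sigma_x\alpha$.

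\item (\emph{Potential}): $v_x=v_0\circ\sigma_x$ is real, bounded and of mean
zero, and there is $\chi>0$ such that $\norm{B^{-1}(v_x-v_0)}\ge\chi$ for all
$x\ne0$.
\end{enumerate}
By (2), $S_t^\dagger$ has norm at most $\e^{-\kappa t}$ on $L^2_0(\Omega)$, and
hence so does $S_t$. In particular $B$ has a bounded inverse on that space,
which is the one meant in (5). These are the assumptions of \cite{KS}, except
that we omit sectoriality of $B$ and the condition $\sum_x|x|^2|h(x)|<\infty$.

\subsection{Main result}
Let $v(\alpha)$ be multiplication by $v_x(\alpha)$, put
$H(\alpha)=T+\lambda v(\alpha)$, and let $U_t$ be the unitary solution of
$\im\partial_tU_t=H(\omega(t))U_t$, $U_0=I$. A trace class operator $\rho_0$ on
$\ell^2(\Z^d)$ evolves to $\rho_t=U_t\rho_0U_t^*$. If
$\rho_0(x,y)=\psi_0(x)\overline{\psi_0(y)}$, then $\rho_t(x,x)=|\psi_t(x)|^2$.

\begin{thm}\label{thm:main}
For each real $\lambda\neq0$ there is a real, symmetric, positive definite
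matrix $D=D(\lambda)$ such that, for every trace class $\rho_0$, every $t>0$
and every $k\in\R^d$,
\begin{equation}\label{eq:clt}
\lim_{\tau\to\infty}\sum_x\e^{-\im k\cdot x/\sqrt\tau}\,\E\rho_{\tau t}(x,x)
\ =\ (\tr\rho_0)\,\e^{-t\,k\cdot Dk}.
\end{equation}
As $\lambda\to0$,
\begin{equation}\label{eq:weak}
D(\lambda)\ =\ \lambda^{-2}\bigl(D^0+O(\lambda)\bigr)
\end{equation}
with $D^0$ positive definite. If $\rho_0\ge0$ and
$\sum_x|x|^2\rho_0(x,x)<\infty$, then
\begin{equation}\label{eq:x2}
\lim_{t\to\infty}\frac1t\sum_x|x|^2\,\E\rho_t(x,x)\ =\ 2\,(\tr\rho_0)\tr D .
\end{equation}
\end{thm}

\begin{rem*}
The factor $2$ in \eqref{eq:x2} is absent from the statement in \cite{KS}. It is
needed: the Gaussian in \eqref{eq:clt} has covariance $2tD$, so by Fatou's lemma
the limit cannot be smaller. The restatement of the theorem in \cite{MS}, whose
diffusion matrix is our $2D$, agrees with \eqref{eq:x2}.
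\end{rem*}

\section{Augmented space analysis}

\subsection{Covariant kernels}
A random kernel $A(x,y;\alpha)$ is \emph{covariant} if
$A(x+\xi,y+\xi;\alpha)=A(x,y;\sigma_\xi\alpha)$ for all $\xi\in\Z^d$. The
kernels of $I$, $T$ and $v$ are examples. A covariant kernel is determined by
its column $A(\cdot,0;\cdot)$, so the inner product
\[
\ip{A,A'}\ =\ \sum_x\int_\Omega\overline{A(x,0;\alpha)}\,A'(x,0;\alpha)\,
\di\mu(\alpha)
\]
defines a Hilbert space $\cu H\cong\ell^2(\Z^d)\otimes L^2(\Omega)$ of covariant
kernels. From now on $\norm\cdot$ is the norm of $\cu H$. Note that $\norm I=1$.
The adjoint $A\mapsto A^*$ is antiunitary on $\cu H$, because
$A^*(x,0;\alpha)=\overline{A(-x,0;\sigma_x\alpha)}$.

Let $\norm A_\infty$ be the essential supremum over $\alpha$ of the operator
norm of $A(\alpha)$ on $\ell^2(\Z^d)$, and call $A$ \emph{bounded} if it is
finite. Left multiplication by a bounded $A$ acts column by column. It therefore
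has norm at most $\norm A_\infty$ on $\cu H$, and is self-adjoint if $A=A^*$.
Taking adjoints, we see that the same holds for right multiplication. Thus
\[
KA=TA-AT,\qquad VA=vA-Av
\]
define bounded self-adjoint operators on $\cu H$.

Let $P$ average each entry over $\mu$, and put $P^\perp=1-P$. Then $P$ is the
orthogonal projection onto the non-random kernels, which are convolutions.
Convolutions commute and $v$ has mean zero, so
\begin{equation}\label{eq:alg}
KP=PK=0,\qquad PVP=0,\qquad VI=0 .
\end{equation}

By (4), $S_t$ acts on $\cu H$ entry by entry. Write $S_t=\e^{-tG}$ for this
action. Since $S_tP=PS_t=P$ and $\norm{S_tP^\perp}\le\e^{-\kappa t}$, we have
\begin{equation}\label{eq:G}
GP=0,\qquad PGA=0,\qquad \Re\ip{A,GA}\ge\kappa\norm{P^\perp A}^2
\qquad(A\in\cu D(G)),
\end{equation}
and $G$ has a bounded inverse on $\ran P^\perp$, acting on each entry as
$(B^{-1})^\dagger$.

Assumption (5) is used through the inequality
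\begin{equation}\label{eq:coercive}
\Re\ip{V\phi,G^{-1}V\phi}\ \ge\ \kappa\chi^2\norm\phi^2
\qquad\text{for non-random }\phi\perp I .
\end{equation}
To prove it, put $g_x=B^{-1}(v_x-v_0)$. Since $V\phi(x,0)=(v_x-v_0)\phi(x,0)$,
the left side equals $\sum_x|\phi(x,0)|^2\Re\ip{g_x,Bg_x}$. Now use (2), (5) and
$\phi(0,0)=\ip{I,\phi}=0$.

\subsection{Pillet's formula}
We recall the bounded perturbation theorem \cite[\S III.1]{EN}. If $Z$ is a
bounded operator on $\cu H$, then $-(G-\im Z)$, with domain $\cu D(G)$,
generates the strongly continuous semigroup
\begin{equation}\label{eq:dyson}
\e^{-t(G-\im Z)}=S_t+\sum_{n\ge1}\im^n\int_{0<s_1<\dots<s_n<t}
S_{s_1}ZS_{s_2-s_1}Z\cdots ZS_{t-s_n}\,\di s .
\end{equation}
If $Z$ is self-adjoint, this semigroup is contractive by \eqref{eq:G}.

Let $X$ be the position operator and set
$W_k=\e^{\im k\cdot X}T\e^{-\im k\cdot X}-T$. This is the self-adjoint
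convolution by $(\e^{\im k\cdot x}-1)h(x)$. By (3) and dominated convergence,
\begin{equation}\label{eq:W}
\norm{W_k}\le\norm{W_k}_\infty\le C|k|,\qquad
\lim_{\epsilon\to0}\norm{\epsilon^{-1}W_{\epsilon k}+J_k}_\infty=0,
\end{equation}
where the velocity $J_k=\im[T,k\cdot X]$ is the self-adjoint convolution by
$-\im(k\cdot x)h(x)$. Both $W_k$ and $J_k$ are orthogonal to $I$, and $J_k\ne0$
for $k\ne0$. With $W_k$ acting by left multiplication, define
\[
L=G-\im(K+\lambda V),\qquad L_k=L-\im W_k .
\]

\begin{prop}[Pillet's formula]\label{prop:FK}
For bounded $A\in\cu H$ and almost every $\alpha$,
\begin{equation}\label{eq:FK}
(\e^{-tL_k}A)(\alpha)\ =\
\E_\alpha\bigl(\e^{\im k\cdot X}U_t^*\e^{-\im k\cdot X}A(\omega(t))\,U_t\bigr).
\end{equation}
\end{prop}

\begin{proof}
For a fixed operator $A$ on $\ell^2(\Z^d)$, put
$\cu U_tA=\e^{\im k\cdot X}U_t^*\e^{-\im k\cdot X}AU_t$ and
$Z_\alpha A=(H(\alpha)+W_k)A-AH(\alpha)$. The equation for $U_t$ gives
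\begin{equation}\label{eq:heis}
\cu U_tA\ =\ A+\im\int_0^t\cu U_sZ_{\omega(s)}A\,\di s .
\end{equation}
Iteration yields a series for $\cu U_t$, uniformly convergent in norm, whose
$n$th term is
$\im^n\int_{0<s_1<\dots<s_n<t}Z_{\omega(s_1)}\cdots Z_{\omega(s_n)}\,\di s$.
Apply it to $A(\omega(t))$ and take $\E_\alpha$. Using the Markov property at
the times $s_n,\dots,s_1$ in turn, we obtain \eqref{eq:dyson} applied to $A$,
with $Z=K+\lambda V+W_k$.
\end{proof}

In particular, $P\e^{-tL_k}I$ is an average of unitary operators, and
\begin{equation}\label{eq:char}
\sum_x\e^{-\im k\cdot x}\,\E\rho_t(x,x)
=\E\tr\bigl(U_t^*\e^{-\im k\cdot X}U_t\rho_0\bigr)
=\tr\bigl(\e^{-\im k\cdot X}(P\e^{-tL_k}I)\rho_0\bigr).
\end{equation}

\section{Analysis of $L_k$ and the proof of Theorem \ref{thm:main}}

Below, $C$ and $c$ are positive constants that may depend on the model,
including $\lambda$.

\subsection{Exponential decay at $k=0$}
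The generator $G$ damps only the random part of a kernel, while $V$ feeds the
non-random part into the random one. Together they damp everything orthogonal
to $I$. By \eqref{eq:alg}, the next lemma applies to $M=L$ with $a=\lambda$.

\begin{lem}\label{lem:decay}
Let $M=G-\im Z$, where $Z$ is a bounded self-adjoint operator on $\cu H$ with
$ZP=aVP$ for some real $a\ne0$. Then $MI=0$, the space $I^\perp$ is invariant
under $\e^{-tM}$, and
\[
\norm{\e^{-tM}\Phi}\ \le\ C\e^{-ct}\norm\Phi\qquad(\Phi\perp I).
\]
Hence $M^{-1}=\int_0^\infty\e^{-tM}\di t$ is bounded on $I^\perp$. Moreover,
$\Re\ip{J,M^{-1}J}>0$ for every non-zero, non-random $J\perp I$.
\end{lem}

\begin{proof}
By \eqref{eq:alg}, $ZI=0$ and $PZP=0$. With \eqref{eq:G} this gives $MI=0$ and
$\ran M\perp I$, so $I^\perp$ is invariant. Take a unit vector
$\Phi\in\cu D(G)\cap I^\perp$, and split $\Phi_t=\e^{-tM}\Phi$ into
$\phi_t=P\Phi_t$ and $\Psi_t=P^\perp\Phi_t$. Then $\phi_t\perp I$. Since
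$\frac{\di}{\di t}\norm{\Phi_t}^2\le-2\kappa\norm{\Psi_t}^2$, the norm of
$\Phi_t$ is non-increasing and
\begin{equation}\label{eq:energy}
\int_0^\infty\norm{\Psi_s}^2\,\di s\le\frac1{2\kappa},
\qquad\text{so}\qquad\int_0^t\norm{\Psi_s}\,\di s\le C\sqrt t .
\end{equation}
The two components satisfy
\[
\dot\phi_t=\im PZ\Psi_t,\qquad
G^{-1}\dot\Psi_t=\im aG^{-1}V\phi_t-\Psi_t+\im G^{-1}P^\perp Z\Psi_t .
\]
Every term on the right is $O(\norm{\Psi_t})$ except $\im aG^{-1}V\phi_t$.
Therefore, by \eqref{eq:coercive},
\[
\frac1a\frac{\di}{\di t}\Im\ip{V\phi_t,G^{-1}\Psi_t}
\ \ge\ \kappa\chi^2\norm{\phi_t}^2-C\norm{\Psi_t}.
\]
The inner product on the left is bounded uniformly in $t$. Integrating and using
\eqref{eq:energy}, we get
\[
t\norm{\Phi_t}^2\ \le\ \int_0^t\bigl(\norm{\phi_s}^2+\norm{\Psi_s}^2\bigr)\di s
\ \le\ C(1+\sqrt t),
\]
with $C$ independent of $\Phi$. As $\cu D(G)\cap I^\perp$ is dense in $I^\perp$,
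there is $t_0$ such that $\e^{-t_0M}$ has norm at most $\frac12$ on $I^\perp$.
The semigroup property gives exponential decay.

Finally, let $u=M^{-1}J$. Then $J=PMu=-\im PZP^\perp u$, so $P^\perp u\ne0$, and
$\Re\ip{J,u}=\Re\ip{Gu,u}\ge\kappa\norm{P^\perp u}^2>0$.
\end{proof}

\subsection{An approximate eigenvector for $L_k$}

\begin{lem}\label{lem:corr}
Let $E(k)=\ip{W_k,L^{-1}W_k}$. For $|k|\le1$ and $t\ge0$,
\[
\norm{\e^{-tL_k}I-\e^{-tE(k)}I}\ \le\ C\bigl(|k|+t|k|^3\bigr).
\]
\end{lem}

\begin{proof}
Write $W=W_k$ and $E=E(k)$, and set
\[
u=L^{-1}W,\qquad w=L^{-1}(Wu-EI),\qquad\Phi=I+\im u-w .
\]
The vector $w$ is well defined because $\ip{I,Wu}=\ip{W,u}=E$. Multiplying out,
we find
\[
L_k\Phi\ =\ (L-\im W)(I+\im u-w)\ =\ EI+\im Ww .
\]
By \eqref{eq:W}, $u=O(|k|)$, while $E$ and $w$ are $O(|k|^2)$. Hence
$\norm{\Phi-I}\le C|k|$ and $\norm{(L_k-E)\Phi}\le C|k|^3$. Also
$\Re E=\Re\ip{Lu,u}\ge0$, so
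\[
\norm{\e^{-tL_k}\Phi-\e^{-tE}\Phi}
=\Bigl\Vert\int_0^t\e^{-(t-s)E}\e^{-sL_k}(L_k-E)\Phi\,\di s\Bigr\Vert
\le Ct|k|^3 .
\]
Replacing $\Phi$ by $I$ on the left costs at most $2\norm{\Phi-I}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection*{The diffusion matrix}
The adjoint $A\mapsto A^*$ is antiunitary, fixes $J_k$, and commutes with $G$,
$\im K$ and $\im V$. Thus $\ip{J_k,L^{-1}J_k}$ is real. Since $J_k$ is linear in
$k$, the formula
\begin{equation}\label{eq:D}
k\cdot Dk\ =\ \ip{J_k,L^{-1}J_k}
\end{equation}
defines a real symmetric matrix $D$. It is positive definite by
Lemma~\ref{lem:decay}.

\subsubsection*{Proof of \eqref{eq:clt}}
By \eqref{eq:W}, $\tau E(k/\sqrt\tau)\to k\cdot Dk$. Lemma~\ref{lem:corr}
therefore shows that $F_\tau=P\e^{-\tau tL_{k/\sqrt\tau}}I$ converges in $\cu H$
to $\e^{-t\,k\cdot Dk}I$. Each $F_\tau$ is a convolution, so this says that
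$F_\tau\delta_y\to\e^{-t\,k\cdot Dk}\delta_y$ in $\ell^2(\Z^d)$ for every $y$.
As $\norm{F_\tau}_\infty\le1$, the contractions
$\e^{-\im k\cdot X/\sqrt\tau}F_\tau$ converge strongly to
$\e^{-t\,k\cdot Dk}I$. Since $\rho_0$ is trace class, we may pass to the limit
in \eqref{eq:char}, which gives \eqref{eq:clt}.

\subsubsection*{Proof of \eqref{eq:weak}}
Let $R=\lambda P+P^\perp$ and
\[
M_\lambda\ =\ G-\im\bigl(K+VP+PV+\lambda P^\perp VP^\perp\bigr).
\]
By \eqref{eq:alg} and \eqref{eq:G}, $L=RM_\lambda R$. The operator $R$ is
self-adjoint, preserves $I^\perp$, and satisfies $R^{-1}J_k=\lambda^{-1}J_k$.
Hence
\[
\lambda^2\,k\cdot D(\lambda)k\ =\ \ip{J_k,M_\lambda^{-1}J_k}.
\]
Lemma~\ref{lem:decay} applies to $M_\lambda$ with $a=1$, \emph{even at}
$\lambda=0$. Since $M_\lambda-M_0$ has norm $O(\lambda)$, a Neumann series gives
$M_\lambda^{-1}=M_0^{-1}+O(\lambda)$ on $I^\perp$. This proves \eqref{eq:weak}
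with $k\cdot D^0k=\ip{J_k,M_0^{-1}J_k}$. That number is a limit of real numbers,
and it is positive for $k\neq0$ by the same lemma.

\subsubsection*{Proof of \eqref{eq:x2}}
Fix a coordinate vector $k$, and write $J=J_k$ and $q=k\cdot Dk$. It suffices to
show that $m_t=\sum_x(k\cdot x)^2\,\E\rho_t(x,x)$ satisfies
$m_t/t\to2q\tr\rho_0$. Constants may now depend on $\rho_0$.

We first write the displacement as the integral of the velocity. Put
$J(s)=U_s^*JU_s$ and $Y_t=\int_0^tJ(s)\,\di s$. Equation \eqref{eq:heis}, with
$A=I$ and $\epsilon k$ in place of $k$, reads
\[
U_t^*\e^{-\im\epsilon k\cdot X}U_t=\e^{-\im\epsilon k\cdot X}
+\im\int_0^tU_s^*\e^{-\im\epsilon k\cdot X}W_{\epsilon k}U_s\,\di s .
\]
Apply this to a vector in the domain of $k\cdot X$ and differentiate at
$\epsilon=0$, using \eqref{eq:W}. We find that $U_t$ preserves this domain, and
that $(k\cdot X)U_t=U_t(k\cdot X+Y_t)$ on it. Let $r=\rho_0^{1/2}$, and let
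$\norm\cdot_2$ be the Hilbert--Schmidt norm. Then
$\norm{(k\cdot X)r}_2^2=m_0<\infty$ and $m_t=\E\norm{(k\cdot X)r+Y_tr}_2^2$. By
the triangle inequality, $\sqrt{m_t}$ differs by at most $\sqrt{m_0}$ from the
square root of
\[
\E\norm{Y_tr}_2^2=2\Re\int_0^t\tr(N_s\rho_0)\,\di s,
\qquad\text{where}\quad N_t=\int_0^t\E\bigl(J(s)J(t)\bigr)\,\di s .
\]
So it remains to prove that $\Delta_t=N_t-qI$ satisfies
$\tr(\Delta_t\rho_0)\to0$.

For $s\le t$, condition on the path up to time $s$ and use \eqref{eq:FK} twice,
at zero wave vector. This gives
\[
\E\bigl(J(s)J(t)\bigr)
=\E\bigl(U_s^*\,J\,(\e^{-(t-s)L}J)(\omega(s))\,U_s\bigr)
=P\e^{-sL}\bigl(J\e^{-(t-s)L}J\bigr).
\]
By Lemma~\ref{lem:decay}, $A=J\e^{-(t-s)L}J$ has norm at most $C\e^{-c(t-s)}$,
and $\norm{\e^{-sL}A-\ip{I,A}I}\le C\e^{-cs}\norm A$. Thus
$\E(J(s)J(t))$ is within $C\e^{-ct}$ of $\ip{J,\e^{-(t-s)L}J}I$ in $\cu H$.
Integrating over $s$ and recalling \eqref{eq:D}, we obtain the first of the
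bounds
\[
\norm{\Delta_t}\le C(1+t)\e^{-ct},\qquad\norm{\Delta_t}_\infty\le C(1+t).
\]
The second is immediate from the definition of $N_t$.

Let $\Pi$ be the projection of $\ell^2(\Z^d)$ onto the sites $|x|\le n$, where
$n\ge1$. Every column of the convolution $\Delta_t$ has $\ell^2$ norm
$\norm{\Delta_t}$, so $\norm{\Delta_t\Pi}_2\le Cn^{d/2}\norm{\Delta_t}$. The
moment assumption gives $\norm{(I-\Pi)r}_2\le C/n$. Therefore
\begin{align*}
|\tr(\Delta_t\rho_0)|
&\le\norm{\Delta_t\Pi}_2\norm{\rho_0}_2
+\norm{\Delta_t}_\infty\norm{(I-\Pi)r}_2\norm r_2\\
&\le C(1+t)\bigl(n^{d/2}\e^{-ct}+n^{-1}\bigr).
\end{align*}
With $n=(1+t)^2$, the right side tends to zero as $t\to\infty$. \qed

\end{document}
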